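\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{framework}[theorem]{Framework}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\du}{\mathrm{d}}
\newcommand{\DDer}{\mathbb{D}\mathrm{er}}
\newcommand{\Eu}{\mathrm{Eu}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tO}{\widetilde{\Omega}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\lr}[1]{\{\!\!\{#1\}\!\!\}}
\newcommand{\cc}[1]{[\![#1]\!]}
\newcommand{\pa}[1]{\langle#1\rangle}

\title[Double Courant algebroids and free products]
{Double Courant algebroids\\ and free products}
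\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short, self-contained proof of the theorem of
\'Alvarez-C\'onsul and Fern\'andez that a bi-symplectic $\NN Q$-algebra of
weight 2 on a double graded quiver induces a double Courant algebroid. After
adjoining two free variables to the path algebra, we read off the axioms from
the commutator formula for ordinary Hamiltonian derivations. The theory of
double Poisson algebras is not needed. We also show by an example that two
formulae in the printed definition of a double Courant algebroid must be
corrected for the theorem to hold.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we give a new proof of the main theorem of \'Alvarez-C\'onsul
and Fern\'andez~\cite[Theorem 7.7]{ACF17}, which attaches a non-commutative
Courant algebroid to every homological bi-symplectic double derivation on the
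path algebra of a double graded quiver of weight 2.

Courant algebroids go back to Liu, Weinstein and Xu~\cite{LWX97}. By work of
\v Severa~\cite{Sev05} and Roytenberg~\cite{Roy02}, their operations are the
derived brackets~\cite{KS04} of a cubic Hamiltonian on a graded symplectic
manifold of weight 2. In~\cite{ACF17}, this construction is carried over to
the bi-symplectic geometry of Crawley-Boevey, Etingof and
Ginzburg~\cite{CBEG07}. The proof there rests on graded versions of four
results of Van den Bergh: the double Jacobi identity for a bi-symplectic form,
its translation into the double Schouten--Nijenhuis bracket, and two identities
for the associated bracket~\cite[Propositions A.3.3, 3.5.1, 2.4.2 and
Corollary 2.4.4]{VdB08}. It also uses a restriction theorem for graded
bi-symplectic forms. Later, \'Alvarez-C\'onsul, Fern\'andez and
Heluani~\cite{ACFH23} introduced the more general double Courant--Dorfman
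algebras, and constructed the standard ones by means of a Cartan calculus for
double derivations.

Our approach is to write a tensor $p\otimes q\otimes r$ as a word $puqvr$,
where $u$ and $v$ are new free variables. Double derivations then become
ordinary derivations, and all the above identities can be replaced by the
classical formula
\[
[X_x,X_y]=X_{X_x(y)}
\]
for Hamiltonian derivations, whose proof takes two lines. Three instances of
this formula give the three substantial axioms of a double Courant algebroid.
Neither ingredient is new. The formula belongs to Kontsevich's non-commutative
symplectic geometry~\cite{Kon93}, developed for quivers by
Ginzburg~\cite{Gin01} and by Bocklandt and Le Bruyn~\cite{BLB02}. The passage
from double derivations of $A$, and their contraction operators, to derivations
of a free product $A*\kk[t]$ is taken from Ginzburg and
Schedler~\cite[\S 3]{GS12}. Our contribution is to combine them, using two
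variables, to prove the theorem. No result from these papers is assumed.

One point about the statement needs care. Read literally,
\cite[Definition 7.1]{ACF17} has a superfluous factor 2 in one axiom and lacks
a term in another, and either slip makes the theorem false for the standard
example of~\cite{ACF17}. We prove the theorem with these two formulae corrected
(Remark~\ref{rem:corrections}). Its hypotheses, and the pairing, anchor and
bracket that it produces, are unchanged.

We fix signs in Section~\ref{sec:notation} and recall the hypotheses of the
theorem in Section~\ref{sec:basics}. Section~\ref{sec:free} contains two lemmas
about the free product, from which the theorem is deduced in
Section~\ref{sec:Courant}. Finally, Section~\ref{sec:standard} gives the
example that forces the corrections.

\section{Notation and Conventions}
\label{sec:notation}

Algebras are associative and unital over a field $\kk$ of characteristic 0, and
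$\otimes=\otimes_\kk$. They are graded by a \emph{weight} $|-|$, and
differential forms also have a \emph{form degree} $\|-\|$. Elements in formulae
are homogeneous. We follow the Koszul rule, for maps as well as for elements:
interchanging $\alpha$ and $\beta$ produces the sign
$(-1)^{|\alpha||\beta|+\|\alpha\|\|\beta\|}$. Derivations, commutators and the
flip $T\mapsto T^\sigma$ of two tensor factors are graded in this sense, and
derivations act on tensors by the Leibniz rule. We write $\alpha\equiv\beta$ if
$\alpha-\beta$ is a sum of graded commutators. Every derivation of an algebra
preserves this relation.

Multiplication is denoted by $m$. The \emph{outer} and \emph{inner} bimodule
structures on a tensor square, and the product $\otimes_1$, are given by
\[
b(p\otimes q)c=bp\otimes qc,\quad b*(p\otimes q)*c=pc\otimes bq,\quad
(p\otimes q)\otimes_1r=p\otimes r\otimes q.
\]
The inner structure is needed only for $b,c$ of weight 0, and $\otimes_1$
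carries no sign.

\section{Basics on graded quivers and double derivations}
\label{sec:basics}

\subsection{Double graded quivers}

We work throughout in the setting of~\cite[Theorem 7.7]{ACF17}.

\begin{framework}\label{framework}
Let $P$ be a finite quiver whose arrows $a\in P_1$ have weights
$|a|\in\{0,1,2\}$. Its double $\overline{P}$ has in addition a reverse arrow
$a^*$ of weight $2-|a|$ for each $a\in P_1$, and we set $a^{**}=a$. Let
$A=\bigoplus_{n\geq0}A^n$ be the path algebra of $\overline{P}$, and $R$ the
span of the trivial paths $1_i$. An arrow $a$ with head $h(a)$ and tail $t(a)$
satisfies $a=1_{h(a)}a1_{t(a)}$. Then $B:=A^0$ is the path algebra of the
weight 0 subquiver, and
\begin{equation}\label{eq:E}
E:=A^1=\bigoplus_{|a|=1}BaB\cong\bigoplus_{|a|=1}B1_{h(a)}\otimes1_{t(a)}B
\end{equation}
is a finitely generated projective $B$-bimodule. The algebra
$\Omega=\Omega^\bullet_RA$ of differential forms is the path algebra obtained
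by adding, for each arrow $a$ of $\overline{P}$, a parallel arrow $\du a$ of
weight $|a|$ and form degree 1. Its differential $\du$ is the derivation of
bidegree $(0,1)$ that sends $a$ to $\du a$ and kills $R$ and $\du a$. The
canonical closed 2-form of weight 2 is represented by
\[
\omega=\sum_{a\in P_1}\du a\,\du a^*.
\]
\end{framework}

\subsection{Double derivations}

A \emph{double derivation} $\Theta\in\DDer_RA$ is a derivation
$A\to A\otimes A$, for the outer structure, that kills $R$. Its contraction
$i_\Theta\colon\Omega\to\Omega\otimes\Omega$ is the derivation of bidegree
$(|\Theta|,-1)$ that kills $A$ and sends $\du a$ to $\Theta(a)$. Its reduced
contraction is $\iota_\Theta\alpha=m((i_\Theta\alpha)^\sigma)$.

The form $\omega$ is \emph{bi-symplectic}, that is,
$\Theta\mapsto\iota_\Theta\omega$ is a bijection $\DDer_RA\to\Omega^1$ (we
reprove this in Lemma~\ref{lem:dictionary}). For $p,q\in A$, one defines
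$H_p\in\DDer_RA$, the \emph{double bracket} and the \emph{associated bracket}
by
\[
\iota_{H_p}\omega=\du p,\qquad\lr{p,q}=H_p(q),\qquad\{p,q\}=m\lr{p,q}.
\]
The tensor $\lr{p,q}$ has weight $|p|+|q|-2$, so it is zero if $|p|+|q|<2$.

\begin{definition}
The triple $(A,\omega,Q)$ is a \emph{bi-symplectic $\NN Q$-algebra of weight 2}
if $Q\in\DDer_RA$ has weight 1 and
\begin{equation}\label{eq:NQ}
\du\iota_Q\omega=0,\qquad(Q\otimes1+1\otimes Q)Q=0.
\end{equation}
\end{definition}

These are the two conditions of~\cite[Definition 7.2]{ACF17}, written out. The
first says that the reduced Lie derivative $\du\iota_Q+\iota_Q\du$ kills
$\omega$. The second says that the double Schouten--Nijenhuis bracket of $Q$
with itself is zero: by definition, each of its two components is
$(Q\otimes1+1\otimes Q)Q$ followed by a permutation of the tensor factors.

\section{Hamiltonian derivations of a free product}
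\label{sec:free}

\subsection{The algebra \texorpdfstring{$\tA$}{A-tilde}}

Let $u,v$ be variables of bidegree $(0,0)$ with $\du u=\du v=0$, and form the
free products over $\kk$
\[
\tA=A*\kk\langle u,v\rangle\ \subset\ \tO=\Omega*\kk\langle u,v\rangle.
\]
These are again path algebras, with new arrows $1_iu1_j$ and $1_iv1_j$ for all
vertices $i,j$. For $w\in\tA$, define a linear map
$\Omega\otimes\Omega\to\tO\colon T\mapsto T_w$ by
\[
(\alpha\otimes\beta)_w=(-1)^{|w||\alpha|}\alpha w\beta.
\]
Since paths form a basis, $T\mapsto T_u$ is injective, and there is a linear
map
\[
\pi\colon AuAvA\oplus AvAuA\longrightarrow A^{\otimes3},\qquad
\pi(puqvr)=p\otimes q\otimes r,\quad\pi(pvqur)=0.
\]

Modulo commutators, non-closed paths vanish, and the only other relations are
the signed rotations of closed paths. If a closed path contains exactly one
arrow from a given set, then exactly one of its rotations begins with that
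arrow, and exactly one ends with it. This has two consequences.
\begin{enumerate}
\item[(R1)] If $\gamma\in\tO$ does not involve $v$ and $v\gamma\equiv0$, then
$\gamma=0$. The same holds for $u$.
\item[(R2)] Each 1-form in $\tO$ is congruent to a unique sum
$\sum_{a\in\overline{P}_1}y_a\,\du a$ with $y_a\in1_{t(a)}\tA1_{h(a)}$.
\end{enumerate}

\subsection{Hamiltonian derivations}

Let $\fg$ be the graded Lie algebra of derivations of $\tA$ that kill $R$, $u$
and $v$. An element $D\in\fg$ is given by arbitrary values
$D(a)\in1_{h(a)}\tA1_{t(a)}$ on the arrows of $\overline{P}$. Let $i_D$ be the
derivation of $\tO$ of bidegree $(|D|,-1)$ that kills $\tA$ and sends $\du a$
to $D(a)$, and let $L_D=\du i_D+i_D\du$. Then
\begin{equation}\label{eq:Cartan}
L_D|_{\tA}=D,\quad[\du,L_D]=0,\quad[i_D,i_{D'}]=0,\quad
[L_D,i_{D'}]=i_{[D,D']},
\end{equation}
because in each case both sides are derivations that agree on generators.

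We have
$i_D(\du a\,\du a^*)=D(a)\,\du a^*-(-1)^{|D||a|}\du a\,D(a^*)$. Rotating the
last term gives
\begin{equation}\label{eq:contraction}
i_D\omega\equiv\sum_{a\in P_1}\bigl(D(a)\,\du a^*-(-1)^{|a|}D(a^*)\,\du a\bigr).
\end{equation}
By (R2), each 1-form is therefore congruent to $i_D\omega$ for a unique
$D\in\fg$, and we say that $D$ \emph{corresponds} to this 1-form. For
$x\in\tA$, let $X_x\in\fg$ correspond to $\du x$. It has weight $|x|-2$.

\begin{lemma}[cf.~\cite{Kon93,Gin01,BLB02}]\label{lem:Ham}
For all $x,y\in\tA$,
\[
X_x(y)\equiv-(-1)^{|x||y|}X_y(x),\qquad[X_x,X_y]=X_{X_x(y)}.
\]
\end{lemma}

\begin{proof}
We use~\eqref{eq:Cartan}. The first formula holds because
$X_x(y)=i_{X_x}\du y\equiv i_{X_x}i_{X_y}\omega$ and $[i_{X_x},i_{X_y}]=0$. For
the second, $L_{X_x}\omega=\du i_{X_x}\omega\equiv\du\du x=0$, so
\[
i_{[X_x,X_y]}\omega\equiv L_{X_x}i_{X_y}\omega\equiv L_{X_x}\du y
=\du X_x(y).\qedhere
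\]
\end{proof}

\subsection{The double bracket}

\begin{lemma}\label{lem:dictionary}
The form $\omega$ is bi-symplectic, and for all $p,q\in A$,
\begin{enumerate}
\item[\textup{(i)}] $X_p(q)=\{p,q\}$, $X_{up}(q)=\lr{p,q}_u$ and
$X_{vp}(q)=\lr{p,q}_v$;
\item[\textup{(ii)}] $\lr{p,q}=-(-1)^{|p||q|}\lr{q,p}^\sigma$;
\item[\textup{(iii)}] $\pi X_{vpuq}(g)=(-1)^{|p||q|}\lr{p,g}\otimes_1q$, if
$g\in E$ and $|p|+|q|\leq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Theta\in\DDer_RA$ and $w\in\tA$. The map $q\mapsto\Theta(q)_w$ is a
derivation $A\to\tA$, so it extends to an element $\Theta_w\in\fg$. Likewise
$\alpha\mapsto(i_\Theta\alpha)_w$ is a derivation $\Omega\to\tO$, and it agrees
with $i_{\Theta_w}$ on generators. Since $T_w\equiv w\,m(T^\sigma)$ by
rotation, we see that
\begin{equation}\label{eq:key}
\Theta_w\ \text{ corresponds to }\ w\,\iota_\Theta\omega.
\end{equation}
The map $\Theta\mapsto\Theta_u$ identifies $\DDer_RA$ with the elements of
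$\fg$ that send the arrows of $\overline{P}$ into $AuA$.
By~\eqref{eq:contraction}, these correspond bijectively to the classes of
1-forms that contain $u$ once and do not involve $v$. By (R1), each such class
contains $u\alpha$ for a unique $\alpha\in\Omega^1$. So~\eqref{eq:key} shows
that $\omega$ is bi-symplectic.

(i) By~\eqref{eq:key}, $(H_p)_w$ corresponds to $w\,\du p$, which is $\du(wp)$
for $w=1,u,v$.

(ii) By (i), $X_{up}(vq)=v\lr{p,q}_u$ and
$X_{vq}(up)=u\lr{q,p}_v\equiv v(\lr{q,p}^\sigma)_u$. Now apply the first
formula of Lemma~\ref{lem:Ham}, and (R1).

(iii) Since $\du(vpuq)\equiv(-1)^{|p||q|}uqv\,\du p+vpu\,\du q$, it follows
from~\eqref{eq:key} that
\[
X_{vpuq}(g)=(-1)^{|p||q|}\lr{p,g}_{uqv}+\lr{q,g}_{vpu}.
\]
The last term is killed by $\pi$. In the other, inserting $uqv$ produces no
further sign, because the weights of $q$ and $\lr{p,g}$ add up to at most 1.
\end{proof}

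\section{Non-commutative Courant algebroids}
\label{sec:Courant}

\subsection{Definition of double Courant algebroids}

A \emph{symmetric pairing} on $E$ is a bilinear map
$\pa{-,-}\colon E\times E\to B\otimes B$ such that $\pa{e,f}=\pa{f,e}^\sigma$
and each $\pa{e,-}$ is a bimodule morphism for the outer structure. Each
$\pa{-,f}$ is then a bimodule morphism for the inner structure. The pairing is
\emph{non-degenerate} if $e\mapsto\pa{e,-}$ is a bijection onto the space
$E^\vee$ of outer bimodule morphisms $E\to B\otimes B$.

\begin{definition}\label{def:Courant}
A \emph{double Courant algebroid} structure on $E$ consists of a symmetric
non-degenerate pairing, a $B$-bimodule morphism $\rho\colon E\to\DDer_RB$ (for
the inner structure), and a bracket
$\cc{-,-}\colon E\otimes E\to E\otimes B\oplus B\otimes E$. The bracket must be
$R$-linear, for the inner structure in its first argument and the outer one in
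its second, and for all $e,f,g\in E$ and $b\in B$,
\begin{subequations}
\begin{align}
\cc{e,bf}&=\rho(e)(b)f+b\cc{e,f},\label{ax:a}\\
\cc{e,fb}&=f\rho(e)(b)+\cc{e,f}b,\label{ax:b}\\
\partial\pa{e,f}&=\cc{e,f}+\cc{f,e}^\sigma,\label{ax:c}\\
(\rho(e)\otimes1)\pa{f,g}&=\pa{f,\cc{e,g}}_R+\pa{\cc{e,f},g}_L,\label{ax:d}\\
\cc{e,\cc{f,g}}_L&=\cc{f,\cc{e,g}}_R+\cc{\cc{e,f},g}_L.\label{ax:e}
\end{align}
\end{subequations}
\end{definition}

Here $\partial\colon B\to E$, written $\rho^\vee\du$ in~\cite{ACF17}, is
determined by $\pa{e,\partial b}=\rho(e)(b)$. To define the operations with
subscripts, put
\[
\pa{e,b}=\pa{b,e}=0,\qquad\cc{e,b}=\rho(e)(b),\qquad
\cc{b,e}=-\rho(e)(b)^\sigma.
\]
Then, for $p\otimes q$ in $E\otimes B$ or $B\otimes E$,
\begin{gather}
\pa{e,p\otimes q}_R=p\otimes\pa{e,q},\qquad
\pa{p\otimes q,g}_L=\pa{p,g}\otimes_1q,\notag\\
\cc{e,p\otimes q}_R=p\otimes\cc{e,q},\qquad
\cc{e,p\otimes q}_L=\cc{e,p}\otimes q,\notag\\
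\cc{b\otimes e,g}_L=\cc{b,g}\otimes_1e,\qquad
\cc{e\otimes b,g}_L=\cc{e,g}\otimes_1b+\pa{e,g}\otimes_1\partial b.
\label{eq:extension}
\end{gather}

\begin{remark}\label{rem:corrections}
In~\cite[Definition 7.1]{ACF17}, axiom~\eqref{ax:c} is required only for $e=f$,
and~\eqref{ax:d} only for $f=g$. We have made two corrections. First, the
right-hand side of~\eqref{ax:c} is printed there with a factor 2. Second, the
term $\pa{e,g}\otimes_1\partial b$ of~\eqref{eq:extension} is omitted there,
although it is implicit in the proof of~\cite[Proposition 7.6]{ACF17}, where
$\{S,-\}$ acts on both factors of a tensor. Section~\ref{sec:standard} shows
that both corrections are necessary. We claim no novelty for the corrected
axioms; compare~\cite[\S\S1.2 and 6]{ACFH23}.
\end{remark}

\subsection{The pairing}

\begin{lemma}\label{lem:pairing}
The formula $\pa{e,f}:=\lr{e,f}$ defines a symmetric non-degenerate pairing
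on $E$.
\end{lemma}

\begin{proof}
The derivation $H_e$ has weight $-1$. So it kills $B$, and restricts to a
bimodule morphism $E\to B\otimes B$. Symmetry is
Lemma~\ref{lem:dictionary}(ii). Let $a$ be an arrow of weight 1. Comparing
$u\,\du a$ with~\eqref{eq:contraction}, we see that $H_a$ sends $a^*$ to
$1_{t(a)}\otimes1_{h(a)}$ and kills the other arrows. By~\eqref{eq:E},
evaluation at the arrows $a^*$ identifies $E^\vee$ with
$\bigoplus_{|a|=1}1_{t(a)}B\otimes B1_{h(a)}$. The map $E\to E^\vee$ thus
becomes the direct sum of the bijections
$bac\mapsto1_{t(a)}c\otimes b1_{h(a)}$.
\end{proof}

\subsection{Derived brackets}

\begin{proposition}\label{prop:derived}
Let $S\in A^3$, and suppose that $\delta:=\{S,-\}$ has square zero. Then the
pairing of Lemma~\ref{lem:pairing} and the operations
\[
\rho(e)(b):=\lr{\delta e,b},\qquad\cc{e,f}:=\lr{\delta e,f}
\]
make $E$ a double Courant algebroid, with $\partial=\delta|_B$.
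\end{proposition}

\begin{proof}
Both operations are restrictions of the weight 0 double derivation
$H_{\delta e}$. This gives $\rho(e)\in\DDer_RB$, the rules~\eqref{ax:a}
and~\eqref{ax:b}, and $R$-linearity in the second argument.

By Lemma~\ref{lem:dictionary}(i), $X_S$ extends $\delta$ to $\tA$, and we call
it $\delta$ too. Its square is a derivation that kills $A$, $u$ and $v$, so it
is zero. For $x\in\tA$ of weight 1, put $D_x=X_{\delta x}$, a derivation of
weight 0. By Lemma~\ref{lem:Ham}, $[\delta,D_x]=X_{\delta^2x}=0$. The same
lemma now gives, for $x,y$ of weight 1,
\begin{subequations}
\begin{align}
D_x&=\delta X_x+X_x\delta,\label{eq:I}\\
[D_x,X_y]&=X_{D_xy},\label{eq:II}\\
[D_x,D_y]&=X_{D_x\delta y}=X_{\delta D_xy}.\label{eq:III}
\end{align}
\end{subequations}
We take $x=ue$ and $y=vf$. By Lemma~\ref{lem:dictionary}(i), for $p$ in $B$
or $E$,
\[
X_x(p)=\pa{e,p}_u,\quad D_x(p)=\cc{e,p}_u,\quad
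X_y(p)=\pa{f,p}_v,\quad D_y(p)=\cc{f,p}_v.
\]
In particular, $D_xy=v\cc{e,f}_u$.

\emph{Axiom~\eqref{ax:c}.} Evaluating~\eqref{eq:I} at $b$ gives
$\rho(e)(b)=\pa{e,\delta b}$. Hence $\rho$ is a bimodule morphism and
$\partial=\delta|_B$. Evaluating it at $f$ gives
$\cc{e,f}=\partial\pa{e,f}+\lr{e,\delta f}$, and the last term is
$-\cc{f,e}^\sigma$ by Lemma~\ref{lem:dictionary}(ii). This
proves~\eqref{ax:c}. It also proves $R$-linearity in the first argument, since
$\partial\pa{e,f}$ and $\cc{f,e}^\sigma$ are $R$-linear in $e$ for the inner
structure.

\emph{Axiom~\eqref{ax:d}.} Evaluating~\eqref{eq:II} at $g$ gives
\[
D_x(\pa{f,g}_v)-X_y(\cc{e,g}_u)=X_{v\cc{e,f}_u}(g).
\]
Apply $\pi$, which keeps the words in which $u$ precedes $v$. On the left,
these arise when $D_x$ acts on the first tensor factor and when $X_y$ acts on
the second. As $X_y$ kills $B$, only the $B\otimes E$ part of $\cc{e,g}$
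contributes, and no sign appears. The left-hand side becomes
$(\rho(e)\otimes1)\pa{f,g}-\pa{f,\cc{e,g}}_R$. The right-hand side becomes
$\pa{\cc{e,f},g}_L$, by Lemma~\ref{lem:dictionary}(iii).

\emph{Axiom~\eqref{ax:e}.} Evaluate~\eqref{eq:III} at $g$ and apply $\pi$. In
the same way, we get
\[
\cc{e,\cc{f,g}}_L-\cc{f,\cc{e,g}}_R=\pi X_{\delta(vT_u)}(g),
\qquad\text{where }T=\cc{e,f}.
\]
The right-hand side equals $\cc{T,g}_L$ for every
$T\in E\otimes B\oplus B\otimes E$. Indeed, for $e'\in E$ and $b\in B$,
\[
\delta(ve'ub)=v(\delta e')ub-ve'u(\partial b),\qquad
\delta(vbue')=v(\partial b)ue'+vbu(\delta e'),
\]
so Lemma~\ref{lem:dictionary}(iii) and $\lr{b,g}=0$ give
\begin{align*}
\pi X_{\delta(ve'ub)}(g)&=\cc{e',g}\otimes_1b+\pa{e',g}\otimes_1\partial b,\\
\pi X_{\delta(vbue')}(g)&=-\pa{\partial b,g}\otimes_1e'=\cc{b,g}\otimes_1e'.
\end{align*}
These are the two formulae~\eqref{eq:extension}.
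\end{proof}

\begin{remark}
Since $2\delta^2=[X_S,X_S]=X_{\{S,S\}}$, the proposition applies whenever
$\{S,S\}\equiv0$. This congruence is the condition met by the twisted
Hamiltonians of~\cite[\S8.2]{ACF17}.
\end{remark}

\subsection{Homological double derivations}

\begin{lemma}\label{lem:S}
If $(A,\omega,Q)$ is a bi-symplectic $\NN Q$-algebra of weight 2, then $Q=H_S$
for a unique $S\in A^3$, and $\delta=\{S,-\}$ has square zero.
\end{lemma}

\begin{proof}
We use the usual Euler derivation argument, as in~\cite{Roy02,ACF17}. Define
$\Eu\in\fg$ by $\Eu(x)=|x|x$, so that $L_\Eu$ multiplies each form by its
weight. The 1-form $\alpha=\iota_Q\omega$ is closed and has weight 3, so
$3\alpha=\du i_\Eu\alpha$. Hence $Q=H_S$ for $S=\frac13i_\Eu\alpha\in A^3$.
Conversely, $\du S=\alpha$ forces $3S=i_\Eu\alpha$.

Now $\delta=mQ$. Multiplying together the three tensor factors in the second
equation of~\eqref{eq:NQ}, we obtain
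\[
0=m(\delta\otimes1+1\otimes\delta)Q=\delta mQ=\delta^2.\qedhere
\]
\end{proof}

Lemma~\ref{lem:S} and Proposition~\ref{prop:derived} together prove the theorem
of \'Alvarez-C\'onsul and Fern\'andez.

\begin{theorem}\label{thm:main}
In Framework~\ref{framework}, let $(A,\omega,Q)$ be a bi-symplectic
$\NN Q$-algebra of weight 2. Then $Q=\lr{S,-}$ for a unique $S\in A^3$, and
\[
\pa{e,f}=\lr{e,f},\qquad\rho(e)(b)=\lr{\{S,e\},b},\qquad
\cc{e,f}=\lr{\{S,e\},f}
\]
define a double Courant algebroid $(E,\pa{-,-},\rho,\cc{-,-})$ over $B$.\qed
\end{theorem}

\section{The standard double Courant algebroid of a loop}
\label{sec:standard}

We now justify the corrections of Remark~\ref{rem:corrections}, using the
one-loop case of~\cite[\S8.1]{ACF17}. Let $P$ have one vertex and two loops
$z,\xi$ of weights $0,1$. Put $S=z^*\xi$ and $Q=H_S$, so that
$\du\iota_Q\omega=0$. Comparing
$u\,\du S\equiv\xi u\,\du z^*+uz^*\du\xi$ with~\eqref{eq:contraction}, we find
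\[
Q(z)=\xi\otimes1,\qquad Q(\xi^*)=1\otimes z^*,\qquad Q(\xi)=Q(z^*)=0.
\]
The derivation $[Q_u,Q_v]$ kills all four arrows, so
$(Q\otimes1+1\otimes Q)Q=\pi[Q_u,Q_v]|_A=0$. Thus Theorem~\ref{thm:main}
applies. Here $\partial z=\xi$ and $\delta\xi^*=z^*$, while $H_{z^*}$ sends $z$
to $1\otimes1$ and kills the other arrows.

For $e=\xi+z\xi^*$, we have $\pa{e,e}=z\otimes1+1\otimes z$, so
\[
\cc{e,e}+\cc{e,e}^\sigma=\partial\pa{e,e}=\xi\otimes1+1\otimes\xi\neq0.
\]
Hence~\eqref{ax:c} fails if its right-hand side is doubled.

For $e=g=\xi^*$ and $f=\xi z^2$, we have $\cc{e,f}=\xi\otimes z+\xi z\otimes1$.
The last term of~\eqref{eq:extension} contributes
\[
\pa{\xi,\xi^*}\otimes_1\partial z=1\otimes\xi\otimes1\neq0
\]
to $\cc{\cc{e,f},g}_L$. Hence~\eqref{ax:e} fails if that term is omitted.

\end{document}
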